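\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsmath}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}

\begin{document}
\title{Small digit sets for bases on the unit circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\alpha\neq1$ be an algebraic number with all conjugates on the unit circle, and let $q$ be the absolute value of the constant term of its minimal polynomial. We prove that every element of $\Z[\alpha]$ is a polynomial in $\alpha$ with coefficients in $\{-q+1,\dots,q\}$. The height $q$ is optimal for every $\alpha$, and the bound $2q$ on the number of integer digits is attained for every $q$.

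For a rational $n\times n$ matrix without eigenvalues inside the unit circle, we determine the least size of a digit set with the finiteness property up to a factor depending only on $n$.
\end{abstract}
\maketitle

\section{Introduction}

The height reducing problem \cite{ADJ,AZ} asks for a finite set $F\subset\Z$, as small as possible, such that every $z\in\Z[\alpha]$ has a representation
\[
z=\sum_{j=0}^{\ell-1}d_j\alpha^j,\qquad d_j\in F.
\]
Here $\alpha$ is an algebraic number. Let $f\in\Z[x]$ be its primitive minimal polynomial and put $q=|f(0)|$. Reduction modulo $\alpha$ shows that at least $q$ digits are needed. For expanding algebraic integers, the tiling theorem of Lagarias and Wang \cite{LW97} implies that the $2q-1$ digits $0,\pm1,\dots,\pm(q-1)$ are enough; see \cite{ATZ2}.

Akiyama and Za\"imi \cite{AZ} showed that $F$ can exist only if the conjugates of $\alpha$ lie all outside the unit circle or all on it. Akiyama, Thuswaldner and Za\"imi \cite{ATZ1} proved the converse, and they studied the least number of digits in \cite{ATZ2}. On the unit circle there is no self-affine tile to work with, and the construction of \cite{ATZ1} gives only a very rough bound. Jankauskas and Thuswaldner \cite{JT1} extended the existence theorem to rational matrices. They asked for the least size of a digit set when some eigenvalue has modulus one \cite[Problem~10]{JT1}. Their later algorithmic construction \cite{JT2} produces small digit sets in examples. To our knowledge, no upper bound in terms of $q$ and the degree was known.

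We find the optimal bound for integer digits on the unit circle. It is $2q$, independently of the degree and of the other coefficients of $f$. We also find the least possible height of the digits for each such base. The main observation is that conjugates of modulus one contribute only a polynomial factor to the number of values taken by digit strings of a given length. On the other hand, one carry which cannot be absorbed would contribute an exponential factor.

This observation applies equally well to matrices with Jordan blocks. It answers the question of Jankauskas and Thuswaldner up to a factor $3^n$ in dimension $n$, and up to a factor $2$ for the companion matrices of the numbers above. We do not obtain a formula for the least size for each individual base.

\section{Definitions and main results}

Let $A$ be an invertible rational $n\times n$ matrix, and let
\[
M=\Z^n[A]=\Z^n+A\Z^n+A^2\Z^n+\cdots\subset\Q^n.
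\]
We regard $M$ as a $\Z[A]$-module. For $S\subset M$ we write
\[
S_0=\{0\},\qquad S_\ell=S+AS+\dots+A^{\ell-1}S,\qquad S[A]=\bigcup_{\ell\geq1}S_\ell .
\]

\begin{defn}
A finite digit set $S\subset M$ has the finiteness property if $S[A]=M$.
\end{defn}

The index $q=[M:AM]$ is finite, because $M=\Z^n+AM$ and $A\Z^n$ contains a nonzero multiple of $\Z^n$. A digit set with the finiteness property meets every class modulo $AM$, so it has at least $q$ elements.

An algebraic number $\alpha\neq0$ of degree $n$ fits into this setting. Identify $\Q(\alpha)$ with $\Q^n$ through the basis $1,\alpha,\dots,\alpha^{n-1}$, and let $A$ be multiplication by $\alpha$. Then $M=\Z[\alpha]$. Gauss's lemma gives $\Z[\alpha]\cong\Z[x]/(f)$, where $f$ is the primitive minimal polynomial. Hence $q=|f(0)|$ and $\Z[\alpha]/\alpha\Z[\alpha]\cong\Z/q\Z$.

\begin{theorem}\label{thm:main}
Let $\alpha\neq1$ be an algebraic number all of whose conjugates have modulus one, and let $q=|f(0)|$. Then
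\[
\Z[\alpha]=\{-q+1,\dots,q-1,q\}[\alpha].
\]
\end{theorem}

For $\alpha=1$ one can use the digits $\pm1$, so $2q$ integer digits suffice in all cases. The case $q=1$, in which $\alpha$ is a root of unity, is contained in \cite[Theorem~2]{ATZ2}.

The next result describes the sense in which Theorem~\ref{thm:main} is optimal. Its lower bounds are elementary, and they adapt arguments from the proof of \cite[Theorem~2]{ATZ2}.

\begin{theorem}\label{thm:sharp}
Let $\alpha$ and $q$ be as in Theorem~\ref{thm:main}.
\begin{enumerate}
\item The least $H$ such that $\Z[\alpha]=\{-H,\dots,H\}[\alpha]$ is $H=q$.
\item Suppose that $|f(1)|=1$. Then the least size of a digit set $F\subset\Z$ with the finiteness property is exactly $2q$. If arbitrary digits from $\Z[\alpha]$ are allowed, the least size is $2q-1$ or $2q$.
\end{enumerate}
\end{theorem}

Part (2) applies to the roots of $qx^2-(2q-1)x+q$ for every $q\geq1$. Indeed, this primitive polynomial has discriminant $1-4q<0$, the product of its roots is $1$, and its value at $1$ is $1$.

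We return to matrices. By \cite{JT1}, a digit set with the finiteness property exists if and only if $A$ has no eigenvalue of modulus less than one. The following theorem bounds its size. The proof does not use the existence results of \cite{ATZ1,JT1}.

\begin{theorem}\label{thm:matrix}
Let $A$ be a rational $n\times n$ matrix without eigenvalues of modulus less than one. Suppose that the $\Z[A]$-module $M$ can be generated by $r$ elements. Then there are generators $v_1,\dots,v_r$ of $M$ and positive integers $q_1,\dots,q_r$ with product $q$ such that
\[
\Bigl\{\sum_{i=1}^rk_iv_i : k_i\in\Z,\ |k_i|\leq q_i\Bigr\}
\]
has the finiteness property. In particular, the least size $\kappa(A)$ of a digit set with the finiteness property satisfies
\[
q\leq\kappa(A)\leq\prod_{i=1}^r(2q_i+1)\leq3^rq.
\]
One may always take $r=n$, with $v_1,\dots,v_n$ a basis of $\Z^n$.
\end{theorem}

For a companion matrix we can take $r=1$, and the proof gives the following statement. Let $P\in\Z[x]$ be primitive and nonconstant, with no root in the open unit disc. Then every integer polynomial is congruent modulo $P$ to one with coefficients of modulus at most $|P(0)|$. Reducible polynomials and multiple roots are allowed. For $P=(x-1)^n$ this recovers the result of Caldwell, Hare and V\'avra \cite{CHV} that three digits suffice for a unipotent Jordan block.

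\section{Proofs of the main results}

We first establish three facts about a matrix $A$ without eigenvalues of modulus less than one. Let $W\subset M$ be a finite set which meets every class modulo $AM$. By repeated division with remainder, $W_\ell$ meets each of the $q^\ell$ classes modulo $A^\ell M$.

\begin{lemma}\label{lem:growth}
There is $C>0$ such that $\#W_\ell\leq C\ell^{n^2}q^\ell$ for all $\ell\geq1$.
\end{lemma}

\begin{proof}
Let $V\subset W$ be a complete residue system modulo $AM$. Given $w_0,\dots,w_{\ell-1}\in W$, define $b_j\in V$ and $t_j\in M$ by
\[
t_0=0,\qquad t_j+w_j=b_j+At_{j+1}.
\]
Then
\begin{equation}\label{eq:carry}
\sum_{j<\ell}A^jw_j=\sum_{j<\ell}A^jb_j+A^\ell t_\ell .
\end{equation}
There are $q^\ell$ strings $(b_j)$, so it remains to count the possible $t_\ell$.

The carries stay in a lattice, by the argument of \cite[Section~2]{JT2}. Let $L$ be the group generated by $\Z^n$ and $W$. The group $L\cap AM$ is finitely generated, and $M$ is the increasing union of the groups $L_k$. Hence $L\cap AM\subset AL_k$ for some $k\geq1$. If $t_j\in L_k$, then
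\[
At_{j+1}=t_j+w_j-b_j=l+At'\qquad\text{with }l\in L,\ t'\in L_{k-1}.
\]
Here $l\in L\cap AM$, so $t_{j+1}\in L_k$. By induction, $t_\ell$ belongs to $L_k$. This is a finitely generated subgroup of $\Q^n$ independent of $\ell$.

The spectral radius of $A^{-1}$ is at most one, so $\|A^{-i}\|=O(i^{n-1})$ for $i\geq1$. By \eqref{eq:carry},
\[
\|t_\ell\|=\Bigl\|\sum_{j<\ell}A^{j-\ell}(w_j-b_j)\Bigr\|=O(\ell^n).
\]
A ball of this radius contains $O(\ell^{n^2})$ points of $L_k$.
\end{proof}

The next proposition is the main step. Comparing the number of digit strings with the number of their values is a familiar device for self-affine tiles; see \cite{LW96}. The way in which remainders are added below is related to Brunotte's sets of witnesses \cite{Bru}.

\begin{proposition}\label{prop:diff}
Put $D=W-W$. Suppose that $D$ generates the $\Z[A]$-module $M$, and that $D\cap AM$ generates a submodule of finite index. Then $D[A]=M$.
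\end{proposition}

\begin{proof}
Note that $0\in D$, $D=-D$ and $D_\ell=W_\ell-W_\ell$. Call $t\in M$ a \emph{remainder} of $s\in M$ if
\[
s\in D_\ell+A^\ell t\qquad\text{for some }\ell\geq0 .
\]
This relation is reflexive and transitive. If some remainder of $s$ lies in $D[A]$, then so does $s$. Define
\[
N=\{s\in M:\text{every remainder of $s$ lies in }D[A]\}.
\]
Then $N\subset D[A]$, $N=-N$, and every remainder of an element of $N$ belongs to $N$. We show that $N=M$.

\smallskip
\emph{Step 1: $0\in N$.}
Suppose that $0$ has a remainder $t\notin D[A]$. Then $t\neq0$, and there are $\ell\geq1$ and distinct $a,a'\in W_\ell$ with
\[
a-a'=A^\ell t.
\]
Choose a complete residue system modulo $A^\ell M$ inside $W_\ell$ which contains $a'$. Adjoin $a$ to it and call the resulting set $B$. It has $q^\ell+1$ elements, and $\{a,a'\}$ is its only pair of distinct elements congruent modulo $A^\ell M$.

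We claim that, for each $k$, the sums
\[
\sum_{i=0}^{k-1}A^{i\ell}b_i,\qquad (b_0,\dots,b_{k-1})\in B^k,
\]
are pairwise distinct. Suppose that two different strings $(b_i)$ and $(b_i')$ have the same sum, and let $i$ be the first index at which they differ. Since $A$ is invertible,
\[
b_i-b_i'=A^\ell\sum_{j>i}A^{(j-i-1)\ell}(b_j'-b_j).
\]
It follows that $\{b_i,b_i'\}=\{a,a'\}$, so the last sum equals $\pm t$. But this sum belongs to $D[A]$, which contradicts the choice of $t$.

The claim gives $\#W_{k\ell}\geq(q^\ell+1)^k$. For fixed $\ell$ and large $k$, this contradicts Lemma~\ref{lem:growth}.

\smallskip
\emph{Step 2: $D[A]+N\subset D[A]$.}
Let $s=a-a'$ with $a,a'\in W_\ell$, and let $t\in N$. Choose $a''\in W_\ell$ congruent to $a'-t$ modulo $A^\ell M$. Then $t=a'-a''+A^\ell t'$ for some $t'\in M$. As $t'$ is a remainder of $t$, it lies in $D[A]$. Therefore
\[
s+t=a-a''+A^\ell t'\in D[A].
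\]

\smallskip
\emph{Step 3: $N$ is a submodule.}
Let $s,t\in N$, and let $u$ be a remainder of $s+t$, say
\[
s+t=a-a''+A^\ell u,\qquad a,a''\in W_\ell .
\]
Choose $a'\in W_\ell$ congruent to $a-s$ modulo $A^\ell M$. For some $s'\in M$ we then have
\[
s=a-a'+A^\ell s',\qquad t=a'-a''+A^\ell(u-s').
\]
Thus $s'$ and $u-s'$ belong to $N$, and $u\in D[A]$ by Step 2. This proves $s+t\in N$. Together with Step 1, it shows that $N$ is a group.

Next let $s\in N$. We have $As\in D[A]$ because $0\in D$. Every other remainder of $As$ is a remainder of some $u\in M$ with $As=d+Au$, $d\in D$. For such $u$ we have $0=d+A(u-s)$, so $u-s$ is a remainder of $0$. By Step 1, $u-s\in N$, and hence $u\in N$. It follows that $As\in N$.

\smallskip
\emph{Step 4: $N=M$.}
Suppose that $s=d+Az$ with $s\in N$, $d\in D$ and $z\in M$. Then $z$ is a remainder of $s$, so $z\in N$, and consequently $d\in N$. This gives
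\begin{equation}\label{eq:closed}
D\cap(N+AM)\subset N.
\end{equation}
The case $d=0$ also shows that $A$ acts injectively on $M/N$.

By \eqref{eq:closed}, the submodule $N$ contains $D\cap AM$. Hence $M/N$ is finite, and $A$ acts on it bijectively. This means that $N+AM=M$. Now \eqref{eq:closed} says that $D\subset N$. Since $D$ generates $M$, we obtain $N=M$.
\end{proof}

\begin{lemma}\label{lem:thick}
Suppose that $(W-W)[A]=M$. For every finite $Z\subset M$ there are $c\in M$ and $\ell\geq1$ such that $c+Z\subset W_\ell$.
\end{lemma}

\begin{proof}
We use induction on $\#Z$, starting from the empty set. Assume that $c+Z\subset W_\ell$, and let $z\in M$. Write $c+z=a+A^\ell t$ with $a\in W_\ell$ and $t\in M$. By hypothesis, $t=u-u'$ with $u,u'\in W_m$ for some $m$. For $c'=c+A^\ell u'$ we get
\[
c'+Z\subset W_{\ell+m},\qquad c'+z=a+A^\ell u\in W_{\ell+m}.\qedhere
\]
\end{proof}

Now let $\alpha$ be as in Theorem~\ref{thm:main}, of degree $n$, and put $K=\Q(\alpha)$. We use the digit sets
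\[
V=\{0,\dots,q-1\},\qquad W=\{0,\dots,q\},\qquad E=W-V=\{-q+1,\dots,q\}.
\]
Equip $K\otimes\R$ with the real inner product
\[
\langle x,y\rangle=\sum_{\sigma:K\to\C}\sigma(x)\overline{\sigma(y)}
\]
and the associated norm. Complex conjugation restricts to the automorphism $\alpha\mapsto\alpha^{-1}$ of $K$. It commutes with every $\sigma$, since $|\sigma(\alpha)|=1$. Both conjugation and multiplication by $\alpha$ are therefore isometries, and $\|\alpha^j\|=\sqrt n$.

As in \cite{ATZ2}, consider the group
\[
U=\Z[\alpha]\cap\alpha^{-1}\Z[\alpha^{-1}].
\]
At every finite place of $K$, at least one of $\alpha$ and $\alpha^{-1}$ is integral. So $U$ consists of algebraic integers, and its bounded subsets are finite. The linear isometry
\[
\rho(x)=-\alpha^{-1}\bar x
\]
is an involution which exchanges $\Z[\alpha]$ and $\alpha^{-1}\Z[\alpha^{-1}]$. In particular, $\rho(U)=U$.

Our last lemma is an approximate version of Theorem~\ref{thm:main}. As in the existence proofs of \cite{ATZ1,JT2}, the digits are chosen so as to decrease a norm.

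\begin{lemma}\label{lem:steer}
There is $R>0$ such that every $p\in U$ lies within distance $R$ of a point of $U\cap E[\alpha]$.
\end{lemma}

\begin{proof}
We first find $m\geq1$ and $\gamma>0$ such that
\begin{equation}\label{eq:neg}
\min_{0\leq i<m}\langle e,\alpha^{j+i}\rangle\leq-\gamma\|e\|
\qquad\text{for all }e\in K\otimes\R\text{ and }j\geq0.
\end{equation}
Let $e\neq0$ and put $u_i=\langle e,\alpha^i\rangle$. This sequence has bounded partial sums, because the conjugates of $\alpha$ have modulus one and differ from $1$. It does not tend to zero: the numbers $u_i,\dots,u_{i+n-1}$ are the inner products of $\alpha^{-i}e$ with a fixed basis, and $\|\alpha^{-i}e\|=\|e\|$. Hence $u_i<0$ for some $i\geq0$. Compactness of the unit sphere gives \eqref{eq:neg} for $j=0$. The general case follows on replacing $e$ by $\alpha^{-j}e$.

Given $p\in U$, set $t=\rho(p)$ and fix $\ell=mk$ with an integer $k>\|t\|^2$. We construct $d_j\in E$, $t_j\in\Z[\alpha]$ and $e_j\in K$ satisfying
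\[
t_0=0,\quad t_j=d_j+\alpha t_{j+1},\qquad e_0=\alpha^\ell t,\quad e_{j+1}=e_j+d_j\alpha^j .
\]
Exactly two digits of $E$ are congruent to $t_j$ modulo $\alpha\Z[\alpha]$. One lies in $\{1,\dots,q\}$ and the other in $\{-q+1,\dots,0\}$. We take the first as $d_j$ if $\langle e_j,\alpha^j\rangle<0$, and the second otherwise. In both cases,
\[
\|e_{j+1}\|^2\leq\|e_j\|^2+2\min\{0,\langle e_j,\alpha^j\rangle\}+nq^2 .
\]
For $0\leq i\leq m$ we have $\|e_{j+i}-e_j\|\leq mq\sqrt n$. By \eqref{eq:neg}, some $i<m$ therefore satisfies
\[
\langle e_{j+i},\alpha^{j+i}\rangle\leq-\gamma\|e_j\|+mqn.
\]
Summing over $m$ consecutive steps, we obtain
\[
\|e_{j+m}\|^2\leq\|e_j\|^2-2\gamma\|e_j\|+C,\qquad C=2mqn+mnq^2 .
\]

Put $R_0=(C+1)/(2\gamma)$ and $R=R_0+mq\sqrt n$. If $\|e_j\|\geq R_0$, then $\|e_{j+m}\|^2\leq\|e_j\|^2-1$. If $\|e_j\|<R_0$, then $\|e_{j+m}\|\leq R$. Since $\|e_0\|^2=\|t\|^2<k$, the sequence $\|e_0\|,\|e_m\|,\dots,\|e_{km}\|$ reaches the interval $[0,R]$, and it then stays there. Thus $\|e_\ell\|\leq R$.

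By construction, $t_\ell=-\sum_{j<\ell}d_j\alpha^{j-\ell}$. Hence $t_\ell\in U$ and $e_\ell=\alpha^\ell(t-t_\ell)$. The point
\[
p'=\rho(t_\ell)=\sum_{j<\ell}d_j\alpha^{\ell-1-j}
\]
lies in $U\cap E[\alpha]$, and $\|p-p'\|=\|t-t_\ell\|\leq R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The set $W-W$ contains $1$, which generates $\Z[\alpha]$. It also contains $q\in\alpha\Z[\alpha]$, and $\Z[\alpha]/q\Z[\alpha]$ is finite. Indeed, for any subgroup $G$ of $\Q^n$ we have $\#(G/qG)\leq q^n$, since each finitely generated subgroup of $G$ is generated by at most $n$ elements. Proposition~\ref{prop:diff} therefore gives
\[
(W-W)[\alpha]=\Z[\alpha].
\]

Let $R$ be as in Lemma~\ref{lem:steer}, and let $Z=\{z\in U:\|z\|\leq R\}$. This finite set contains $0$. Apply Lemma~\ref{lem:thick} to $\rho(Z)$. It gives $c$ and $\ell$ such that $c+\rho(z)\in W_\ell$ for all $z\in Z$. The map $x\mapsto\alpha^{\ell-1}\bar x$ reverses digit strings of length $\ell$, so it preserves $W_\ell$. With $a=\alpha^{\ell-1}\bar c$, we conclude that
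\begin{equation}\label{eq:ball}
a-\alpha^\ell z\in W_\ell\qquad\text{for all }z\in Z.
\end{equation}
In particular, $a\in W_\ell$.

Let $s\in U$. Choose $b\in V_\ell$ congruent to $a-s$ modulo $\alpha^\ell\Z[\alpha]$, and write
\[
s=a-b+\alpha^\ell p,\qquad p\in\Z[\alpha].
\]
Since $p=\alpha^{-\ell}(s-a+b)$ also lies in $\alpha^{-1}\Z[\alpha^{-1}]$, we have $p\in U$. By Lemma~\ref{lem:steer}, there is $z\in Z$ with $p+z\in E[\alpha]$. Now
\[
s=\bigl((a-\alpha^\ell z)-b\bigr)+\alpha^\ell(p+z).
\]
By \eqref{eq:ball}, the first term belongs to $W_\ell-V_\ell=E_\ell$. Hence $s\in E[\alpha]$, and we have proved that $U\subset E[\alpha]$.

Finally, let $g\in\Z[x]$ and take $k\geq1$ with $k>\deg g$. Write $g(\alpha)=b+\alpha^ks$ with $b\in V_k\subset E_k$ and $s\in\Z[\alpha]$. Then $s=\alpha^{-k}(g(\alpha)-b)$ belongs to $U$. Therefore $g(\alpha)\in E[\alpha]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
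All the upper bounds follow from Theorem~\ref{thm:main}.

(1) The product of the conjugates of $\alpha$ has modulus one, so the leading coefficient of $f$ is $\pm q$. Let $F\subset\Z$ have the finiteness property. Choose an integer $k\notin F$ and write $k=\sum_jd_j\alpha^j$ with $d_j\in F$. The polynomial $\sum_jd_jx^j-k$ is nonzero and vanishes at $\alpha$. It is thus nonconstant, and its leading coefficient is a nonzero element of $F$. By Gauss's lemma it is divisible by $f$ in $\Z[x]$. So $F$ contains a nonzero multiple of $q$, which proves (1).

(2) We have $f(1)=f(1)-f(\alpha)\in(1-\alpha)\Z[\alpha]$. Hence $1-\alpha$ is a unit of $\Z[\alpha]$. Let $S\subset\Z[\alpha]$ have the finiteness property. Suppose that a digit $d\neq0$ is the only element of $S$ in its class modulo $\alpha\Z[\alpha]$.

The nonzero element $s=d/(1-\alpha)$ of $\Z[\alpha]$ satisfies $s=d+\alpha s$. Consider a shortest representation of $s$. Its lowest digit must be $d$, and it has more than one digit because $s\neq d$. Deleting the lowest digit leaves a shorter representation of $(s-d)/\alpha=s$, a contradiction.

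Each of the $q$ classes therefore contains at least two digits, unless its only digit is $0$. This gives $\#S\geq2q-1$. If $S\subset\Z$, the class of $0$ contains a nonzero digit by the proof of (1). In that case $\#S\geq2q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:matrix}]
A list of $r$ module generators of $M$ defines a surjective homomorphism $\Z^r\to M/AM$. By the Smith normal form, a change of basis of $\Z^r$ brings its kernel to the form $q_1\Z\times\dots\times q_r\Z$, where $q_1\cdots q_r=q$. Let $v_1,\dots,v_r$ be the corresponding new generators of $M$. If we start from the standard basis of $\Z^n$, they again form a basis of $\Z^n$.

The set
\[
W=\Bigl\{\sum_{i=1}^rk_iv_i:k_i\in\Z,\ 0\leq k_i\leq q_i\Bigr\}
\]
meets every class modulo $AM$, and $D=W-W$ is the digit set in the statement. It contains all the $v_i$, so it generates $M$. Moreover, $D\cap AM$ contains all the $q_iv_i$. The submodule which these generate contains $qM$, whose index is at most $q^n$, as noted in the proof of Theorem~\ref{thm:main}. Proposition~\ref{prop:diff} gives $D[A]=M$. The bounds on $\kappa(A)$ follow from $2q_i+1\leq3q_i$.
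\end{proof}

\section{Comments}

Several questions remain.
\begin{enumerate}
\item In Theorem~\ref{thm:sharp}(2), we do not know whether digits outside $\Z$ can reduce the size from $2q$ to $2q-1$ when $q\geq2$.

\item If $|f(1)|>1$, fewer digits may be enough. However, a digit set with at most $2q-2$ elements leaves no choice of digit in at least two residue classes. To prove the finiteness property, one must then exclude non-terminating expansions which use only these forced digits. On the unit circle such expansions are not confined to a finite set of remainders, and the question resembles Mahler's problem on $Z$-numbers \cite{Mah}.

\item Is $\kappa(A)\leq C(q+r)$ for an absolute constant $C$? With $r$ minimal, this would be the correct order of magnitude, since the digits must generate $M$. The factor $3^r$ can sometimes be improved. In the notation of the last proof, Proposition~\ref{prop:diff} also applies to
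\[
W=\Bigl\{\sum_ik_iv_i:0\leq k_i<q_i\Bigr\}\cup\{Av_1,\dots,Av_r\}.
\]
It gives $\kappa(A)\leq\prod_i(2q_i-1)+2rq+r(r-1)$. If $M/AM$ is cyclic, this is less than $2(r+1)q+r^2$.

\item Our digit sets are redundant by design. The method does not address \cite[Problem~9]{JT1}, which asks whether an eigenvalue of modulus one always prevents finite representations from being unique.
\end{enumerate}

\end{document}
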